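\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\colim}{\operatorname*{colim}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Congruence subgroups without $K$-theory]{Stable cohomology of congruence subgroups without $K$-theory}
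\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Randal-Williams that, for $n$ large and in degrees $*<p-1$, the $\bF_p$-cohomology of $\SL_n(\bZ,p^m)$ is an exterior algebra tensored with completed cohomology. In place of algebraic $K$-theory and functor homology it uses one vanishing statement for $H^1$, which is proved with elementary matrices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The cohomology of congruence subgroups}
Fix an odd prime $p$. For $m\geq 1$ write $\SL_n(\bZ,p^m)$ for the group of matrices in $\SL_n(\bZ)$ which are congruent to the identity modulo $p^m$. The completed cohomology of Calegari and Emerton is
$$\wH^*(\SL_n;\bF_p):=\colim_r H^*(\SL_n(\bZ,p^r);\bF_p).$$
Let $sl_n(\bF_p)$ be the adjoint representation, on matrices of trace zero. The purpose of this note is to give a new proof of the following result, \cite[Theorem A]{RW}.

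\begin{MainThm}[Randal-Williams]\label{thm:A}
For all sufficiently large $n$, all $m\geq 1$, and in degrees $*<p-1$, there is an isomorphism
$$H^*(\SL_n(\bZ,p^m);\bF_p)\cong \Lambda^*_{\bF_p}[sl_n(\bF_p)^\vee]\otimes\wH^*(\SL_n;\bF_p)$$
which respects both the products and the actions of $\SL_n(\bZ/p^m)$.
\end{MainThm}

The argument applies for $n\geq 2p-3$ (Remark \ref{rem:range}); the range obtained in \cite{RW} is $n\geq 2p+4$.

The cohomology of $\SL_n(\bZ,p)$ was found in degree 1 by Lee and Szczarba \cite{LS}, and in degree 2 by Calegari \cite{Calegari}, who introduced the approach through completed cohomology and later proposed the general formula. The only previous proof of Theorem \ref{thm:A} known to us is that of \cite{RW}. That paper also evaluates $\wH^*(\SL_n;\bF_p)$ at regular primes, and calculates twisted cohomology groups of finite special linear groups. We do not reprove those results.

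\subsection*{Strategy}
One has to lift completed cohomology classes to $\SL_n(\bZ,p)$, make the lifts invariant, and make them multiplicative. We follow the outline of \cite[\S 7]{RW}: obstructions to lifting vanish because a certain $d_2$-differential is injective, obstructions to invariance lie in a vanishing $H^1$, and completed cohomology is a free algebra in the relevant range.

In \cite{RW} this outline rests on three substantial calculations. The map $K(\bZ)\to K(\bZ_p)$ is analysed in order to find free generators which transgress. Functor homology is used to determine the stable cohomology of $\SL_n(\bF_p)$ with mixed tensor coefficients. Finally $d_2$ is evaluated on explicit generators, by means of walled Brauer diagrams. We need none of these. Transgression is replaced by an induction on the degree, and freeness follows from block sum of matrices. The main point is that the injectivity of $d_2$ is itself a formal consequence of the vanishing of $H^1$, so that neither the source nor the target of $d_2$ has to be known.

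No result of \cite{RW} is used. Besides standard facts about group cohomology and Hopf algebras, we quote the two theorems from which that paper also starts: stability for completed cohomology, and Lazard's calculation of the cohomology of uniform pro-$p$ groups.

\subsection*{Twisted first cohomology}
From now on we abbreviate
$$\Gamma_n:=\SL_n(\bZ),\qquad \Gamma_n(p^m):=\SL_n(\bZ,p^m),\qquad \Lambda^s_n:=\Lambda^s_{\bF_p}[sl_n(\bF_p)^\vee].$$
We identify $\Lambda_n^s$ with the alternating $s$-linear forms on $sl_n(\bF_p)$, so that $\xi_1\cdots\xi_s$ is the form $\det(\xi_i(X_j))$. For $n\leq N$, inclusion of the upper left block gives restriction maps $\Lambda^s_N\to\Lambda^s_n$. The vanishing statement we need is the following.

\begin{MainThm}\label{thm:B}
If $0\leq s<p$, $n\geq 3$ and $N>n+s$, then the restriction map
$$H^1(\Gamma_N;\Lambda^s_N)\lra H^1(\Gamma_n;\Lambda^s_n)$$
is zero.
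\end{MainThm}

Such statements are familiar in functor homology: the corresponding vanishing for $\SL_n(\bF_p)$ is deduced in \cite{RW} from \cite{Betley, FFSS, FLS}. What we contribute is a direct proof, which writes down a splitting. The formula for it is an instance of the deviations of Eilenberg and Mac Lane \cite{EM}.

\part{Twisted first cohomology of $\SL_n(\bZ)$}

\section{Extensions of tensor powers}

Let $n\geq 3$ and $s\geq 0$, and call the standard basis vectors of $\bZ^{n+s}$ by the names $e_1,\ldots,e_n,f_1,\ldots,f_s$. Let $V=\bF_p^{n+s}$, and let $W\subset V$ be the span of the $e_i$. The subgroup $\Gamma_n\subset\GL_{n+s}(\bZ)$ preserves $W$ and fixes each $f_j$.

We use two facts about $\Gamma_n$, both of which need $n\geq 3$. It is perfect, so it acts trivially on any extension of one trivial module by another. Also, $W\otimes W$ has no nonzero trivial quotient. Indeed, if $B$ is an invariant bilinear form on $W$ and $c\notin\{a,b\}$, then the elementary matrix $e_c\mapsto e_c+e_a$ gives $B(e_c+e_a,e_b)=B(e_c,e_b)$, so $B(e_a,e_b)=0$.

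\begin{lemma}\label{lem:split}
For any extension $0\to V^{\otimes s}\to E\to V^{\otimes s}\to 0$ of $\bF_p[\GL_{n+s}(\bZ)]$-modules, the inclusion $W^{\otimes s}\to V^{\otimes s}$ lifts to a $\Gamma_n$-equivariant map $W^{\otimes s}\to E$.
\end{lemma}

\begin{proof}
Let $a_j$ be the diagonal matrix which changes the sign of $f_j$. The $a_j$ generate a group $A\cong\{\pm1\}^s$ commuting with $\Gamma_n$. For an $\bF_p[A]$-module $M$ let $M^-$ be the subspace on which every $a_j$ acts as $-1$. This is an exact functor of $M$, since $p$ is odd. The space $(V^{\otimes s})^-$ is spanned by the tensors of basis vectors in which each $f_j$ occurs an odd number of times, that is, by the permutations of $f_1\otimes\cdots\otimes f_s$. So $\Gamma_n$ acts trivially on $(V^{\otimes s})^-$, and hence on $E^-$. Choose $v\in E^-$ lifting $f_1\otimes\cdots\otimes f_s$.

For $w\in\bZ^n$ let $u_j(w)\in\GL_{n+s}(\bZ)$ send $f_j$ to $f_j+w$ and fix the other basis vectors. Put $\delta_j(w):=u_j(w)-1$ in the group algebra. These elements all commute, and
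\begin{equation}\label{eq:delta}
\delta_j(w+w')=\delta_j(w)+\delta_j(w')+\delta_j(w)\delta_j(w').
\end{equation}

We claim that $\delta_j(w)\delta_j(w')v=0$. Fix $j$, and let $I$ be the span of the $\delta_j(w)$, which is the augmentation ideal of the group $u_j(\bZ^n)$. The subspaces $I^2v$ and $I^3v$ of $E$ are preserved by $\Gamma_n\times A$. By \eqref{eq:delta} there is a surjection
$$W\otimes W\lra I^2v/I^3v,\qquad w\otimes w'\longmapsto\delta_j(w)\delta_j(w')v,$$
and it is $\Gamma_n$-equivariant because $gu_j(w)g^{-1}=u_j(gw)$ and $gv=v$. Conjugation by $a_i$ sends $u_j(w)$ to $u_j(\pm w)$, with a sign independent of $w$. The two signs cancel, so each $a_i$ acts on $I^2v/I^3v$ as it does on $v$, namely as $-1$. Thus $I^2v/I^3v$ is a subquotient of $E^-$, and so has trivial $\Gamma_n$-action. As a trivial quotient of $W\otimes W$, it is zero. But $I$ acts nilpotently on $V^{\otimes s}$ and hence on $E$, so $I^2v=I^3v$ forces $I^2v=0$. This proves the claim.

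By the claim and \eqref{eq:delta}, the expression
$$\sigma(w_1\otimes\cdots\otimes w_s):=\delta_1(w_1)\cdots\delta_s(w_s)\,v$$
is additive in each $w_j$, so defines a map $\sigma\colon W^{\otimes s}\to E$. It is $\Gamma_n$-equivariant for the same reason as above. It lifts the inclusion, as
\[\delta_1(w_1)\cdots\delta_s(w_s)(f_1\otimes\cdots\otimes f_s)=w_1\otimes\cdots\otimes w_s.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Since $N>n+s$, we may define compatible maps
\begin{align*}
\GL_{n+s}(\bZ)&\lra\Gamma_N, & g&\longmapsto\diag(g,\det(g)^{-1},1,\ldots,1),\\
\End(V)&\lra sl_N(\bF_p), & X&\longmapsto\diag(X,-\mathrm{tr}(X),0,\ldots,0).
\end{align*}
On $\Gamma_n$ and $sl_n(\bF_p)$ these are the usual inclusions, so the map in the theorem factors through
$$H^1(\GL_{n+s}(\bZ);\Lambda^s[\End(V)^\vee])\lra H^1(\Gamma_n;\Lambda^s[\End(W)^\vee]).$$
As $s!$ is invertible in $\bF_p$, alternating $s$-linear forms are a natural summand of all $s$-linear forms, so it is enough to treat the latter. The trace pairing identifies the $s$-linear forms on $\End(V)$ with $\End(V^{\otimes s})$. Restriction to $\End(W)$ then becomes composition with the inclusion $W^{\otimes s}\to V^{\otimes s}$ and the projection $V^{\otimes s}\to W^{\otimes s}$. The map to be considered is therefore
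$$\Ext^1_{\GL_{n+s}(\bZ)}(V^{\otimes s},V^{\otimes s})\lra\Ext^1_{\Gamma_n}(W^{\otimes s},V^{\otimes s})\lra\Ext^1_{\Gamma_n}(W^{\otimes s},W^{\otimes s}),$$
with $\Ext$ formed over the $\bF_p$-group algebras. The first arrow is zero by Lemma \ref{lem:split}.\qed

\part{The cohomology of congruence subgroups}

Coefficients are in $\bF_p$ unless shown, and cohomology of profinite groups is continuous. We write $G_n:=\SL_n(\bZ_p)$, and $G_n(p^m)$ for its congruence subgroups. Recall that $\Gamma_n/\Gamma_n(p^m)=G_n/G_n(p^m)=\SL_n(\bZ/p^m)$.

\section{Recollections}

\subsection{Completed cohomology}
The group $G_n$ acts on $\wH^*_n:=\wH^*(\SL_n;\bF_p)$.

\begin{theorem}[Calegari--Emerton \cite{CE}]\label{thm:CE}
Given $t$, for all sufficiently large $n$ the space $\wH^t_n$ is finite-dimensional, the action of $G_n$ on it is trivial, and the restriction map $\wH^t_{n+1}\to\wH^t_n$ is an isomorphism.
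\end{theorem}

Let $\wH^t:=\lim_n\wH^t_n$. Fix $n_0\geq 3$ such that $\wH^t\to\wH^t_n$ is an isomorphism whenever $t<p-1$ and $n\geq n_0$. In this range we identify the two, and $G_n$ acts trivially. We will prove Theorem \ref{thm:A} for all $n\geq n_0$.

\begin{lemma}\label{lem:free}
In degrees $*<2p$ the algebra $\wH^*$ is free graded-commutative.
\end{lemma}

\begin{proof}
The groups $\Gamma_n(p^r)$ have cohomology of finite type \cite{BS}. So block sum $\Gamma_n(p^r)\times\Gamma_n(p^r)\to\Gamma_{2n}(p^r)$ and the K\"unneth theorem give algebra maps $\wH^*_{2n}\to\wH^*_n\otimes\wH^*_n$. Two ways of placing given diagonal blocks in a larger matrix differ by conjugation by an element of some $\Gamma_N$, which acts trivially on $\wH^*$. These maps therefore assemble to an algebra map $\Delta\colon\wH^*\to\wH^*\otimes\wH^*$, for which the augmentation is a two-sided counit.

Borel's theorem \cite[Theorem 7.11]{MM} says that a connected graded-commutative $\bF_p$-algebra of finite type admitting such a $\Delta$ is a tensor product of exterior algebras on odd generators and of algebras $\bF_p[x]$ or $\bF_p[x]/(x^{p^j})$ on even generators. The relations $x^{p^j}$ have degree at least $2p$.
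\end{proof}

\subsection{Uniform groups}
For $m\geq 1$ the pro-$p$ group $G_n(p^m)$ is uniform, and $1+p^mX\mapsto X \bmod p$ identifies its Frattini quotient with $sl_n(\bF_p)$ (see \cite[Chapter 5]{DDMS}). By Lazard's theorem \cite[V.2.2.7]{Lazard}, \cite[Theorem 5.1.5]{SW}, the cohomology of a uniform group is the exterior algebra on its $H^1$. Hence
$$H^*(G_n(p^m))=\Lambda_n^*,$$
compatibly with conjugation and with restriction in $n$. Pulling back makes $H^*(\Gamma_n(p^m))$ a $\Lambda_n^*$-algebra. The classes in $\Lambda^1_n$ vanish on $\Gamma_n(p^{m+1})$, so $\Lambda_n^{>0}$ maps to zero in $\wH^*_n$.

\subsection{Completed cochains}
Let $P_*$ be a free resolution of $\bF_p$ over $\bF_p[\Gamma_n]$, and put
$$C:=\bigcup_r\Hom_{\bF_p}(P_*,\bF_p)^{\Gamma_n(p^r)}.$$
This is a complex of discrete $G_n$-modules with cohomology $\wH^*_n$. The $r$th member of the union consists of coinduced $\SL_n(\bZ/p^r)$-modules, so the terms of $C$ are acyclic for $G_n(p^m)$. Its hypercohomology is therefore
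$$H^*(G_n(p^m);C)=H^*(\Gamma_n(p^m)).$$
This identification is induced by restricting to $\Gamma_n(p^m)$ and including $C$ in $\Hom_{\bF_p}(P_*,\bF_p)\simeq\bF_p$, so it is equivariant and $\Lambda_n^*$-linear.

Let $\tau_{<t}C\subset C$ be the canonical truncation, which keeps the cohomology in degrees $<t$. It has the same hypercohomology as $C$ in degrees $<t$. We will use the Leray--Hirsch theorem in the following form.

\begin{lemma}\label{lem:LH}
Suppose that homogeneous classes $x_i\in H^{<t}(\Gamma_n(p^m))$ map to a basis of $\wH_n^{<t}$. Then $H^*(G_n(p^m);\tau_{<t}C)$ is a free $\Lambda^*_n$-module on the $x_i$.
\end{lemma}

\begin{proof}
The $x_i$ define a morphism $\bigoplus_i\bF_p[-|x_i|]\to\tau_{<t}C$ in the derived category of discrete $\bF_p[G_n(p^m)]$-modules. By assumption it is a quasi-isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Most of the work goes into the following statement.

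\begin{theorem}\label{thm:lift}
If $t<p-1$ and $n\geq n_0$, then every element of $\wH^t$ is the image of a $\Gamma_n$-invariant element of $H^t(\Gamma_n(p))$.
\end{theorem}

To prove it we will pass to a larger rank $N$, for which we write
$$G:=G_N,\qquad K:=G_N(p),\qquad Q:=G/K=\SL_N(\bF_p).$$
A bounded complex $D$ of discrete $\bF_p[G]$-modules has a Hochschild--Serre spectral sequence
$$E_2^{a,b}(D)=H^a(Q;H^b(K;D))\Longrightarrow H^{a+b}(G;D).$$
It is natural in $D$, and cup product gives pairings $E_r(D)\otimes E_r(D')\to E_r(D\otimes D')$ which satisfy the Leibniz rule \cite{HS}. For trivial coefficients we have $E_2^{a,b}(\bF_p)=H^a(Q;\Lambda^b_N)$.

\begin{proposition}\label{prop:d2}
If $0<s<p$ and $N\geq 3p$, then the differential
$$d_2\colon(\Lambda^s_N)^Q\lra H^2(Q;\Lambda_N^{s-1})$$
is injective.
\end{proposition}

This is deduced from Theorem \ref{thm:B} in Section \ref{sec:d2}. Granting it, we prove Theorem \ref{thm:lift} by induction on $t$, for all $n\geq n_0$ at once. The case $t=0$ is clear, so let $0<t<p-1$. Fix $n\geq n_0$ and $x\in\wH^t$, and set $N:=n+3p$.

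\subsection{Lifting}
By induction there are invariant homogeneous classes $x_i\in H^{<t}(\Gamma_N(p))$ mapping to a basis of $\wH^{<t}$. Let $C$ be the complex of completed cochains in rank $N$, and let $D:=\tau_{<t}C$. Lemma \ref{lem:LH} gives a decomposition
\begin{equation}\label{eq:decomp}
H^*(K;D)=\bigoplus_i\Lambda_N^*\cdot x_i,
\end{equation}
which is $Q$-equivariant because the $x_i$ are invariant. Hence $E_2(D)$ is a free $E_2(\bF_p)$-module on the $x_i$. The triangle $D\to\tau_{<t+1}C\to\wH^t[-t]$ gives an exact sequence
\begin{equation}\label{eq:les}
0\lra H^t(K;D)\lra H^t(\Gamma_N(p))\lra\wH^t\overset{\partial}{\lra}H^{t+1}(K;D).
\end{equation}

We claim that $\partial x=0$. The triangle is one of complexes of $G$-modules, and $x$ is $G$-invariant, so $\partial x$ is the restriction of a class in $H^{t+1}(G;D)$. Thus $\partial x$ lies in $E_2^{0,t+1}(D)$ and is killed by $d_2$. Write
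$$\partial x=\sum_i\omega_i\cdot x_i,\qquad\omega_i\in(\Lambda_N^{t+1-|x_i|})^Q,$$
and note that $2\leq t+1-|x_i|<p$. The Leibniz rule gives
$$0=\sum_i\big((d_2\omega_i)\cdot x_i\pm\omega_i\cdot d_2x_i\big).$$
Since $d_2x_i$ lies in $H^2(Q;H^{|x_i|-1}(K;D))$, it involves only those $x_j$ with $|x_j|<|x_i|$. If $\partial x\neq0$, choose $i$ with $|x_i|$ maximal subject to $\omega_i\neq0$. The coefficient of $x_i$ in the last equation is then $d_2\omega_i$, which is nonzero by Proposition \ref{prop:d2}. This contradiction proves the claim, so $x$ lifts to some $y\in H^t(\Gamma_N(p))$.

\subsection{Invariance}
For $g\in\Gamma_N$ the class $gy-y$ maps to zero in $\wH^t$. By \eqref{eq:decomp} and \eqref{eq:les} we can write uniquely
$$gy-y=\sum_ic_i(g)\cdot x_i,$$
and each $c_i\colon\Gamma_N\to\Lambda_N^{t-|x_i|}$ is a 1-cocycle. Denote restriction to rank $n$ by a bar. As $N>n+t$, Theorem \ref{thm:B} provides $\lambda_i\in\Lambda_n^{t-|x_i|}$ with $\overline{c_i(g)}=g\lambda_i-\lambda_i$ for all $g\in\Gamma_n$. The class
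$$\bar y-\sum_i\lambda_i\cdot\bar x_i\in H^t(\Gamma_n(p))$$
is then $\Gamma_n$-invariant. It still maps to $x$, because the $\lambda_i$ have positive degree. This completes the induction, and the proof of Theorem \ref{thm:lift}.\qed

\subsection{Products}
Let $n\geq n_0$ and $m\geq1$. By Lemma \ref{lem:free} there is a free graded-commutative algebra $S$, with generators of degree $<p-1$, and an algebra map $S\to\wH^*$ which is an isomorphism in degrees $<p-1$. Use Theorem \ref{thm:lift} to lift the generators to invariant classes on $\Gamma_n(p)$, and restrict these to $\Gamma_n(p^m)$. Together with the $\Lambda_n^*$-algebra structure, this defines an algebra map
$$\Lambda_n^*\otimes S\lra H^*(\Gamma_n(p^m)).$$
It is $\SL_n(\bZ/p^m)$-equivariant for the trivial action on $S$. It is an isomorphism in degrees $<p-1$ by Lemma \ref{lem:LH}, applied with $t=p-1$ to the images of a homogeneous basis of $S^{<p-1}$. In these degrees $S\cong\wH^*_n$, so this proves Theorem \ref{thm:A}.\qed

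\section{Proof of Proposition \ref{prop:d2}}\label{sec:d2}

Write $\fg:=sl_N(\bF_p)$. An invariant form $\omega\in(\Lambda^s_N)^Q$ determines an equivariant map
$$\omega^\flat\colon\fg\lra\Lambda_N^{s-1},\qquad X\longmapsto\omega(X,-,\ldots,-).$$
For an $\bF_p[Q]$-module $M$ we have $E_2^{0,1}(M)=H^1(K;M)^Q=\Hom_Q(\fg,M)$, so we may regard $\omega^\flat$ as an element of $E_2^{0,1}(\Lambda_N^{s-1})$.

\subsection{Reduction to degree one}
The next lemma is in the spirit of the description of $d_2$ by characteristic classes due to Charlap and Vasquez \cite{CV}, and of \cite[\S 8.2]{RW}. Since $s<p$, it needs only the ordinary Leibniz rule.

\begin{lemma}\label{lem:flat}
For $0<s<p$, the classes $d_2\omega\in E_2^{2,s-1}(\bF_p)$ and $d_2\omega^\flat\in E_2^{2,0}(\Lambda_N^{s-1})$ agree as elements of $H^2(Q;\Lambda_N^{s-1})$.
\end{lemma}

\begin{proof}
Let $\theta\in E_2^{0,1}(\fg)$ be the identity map of $\fg$, and put $\varepsilon:=d_2\theta\in H^2(Q;\fg)$. In dual bases $\theta=\sum_a\xi_a\otimes X_a$. So any alternating $k$-linear form $\alpha$, viewed as a map of coefficients $\fg^{\otimes k}\to\bF_p$, satisfies
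\begin{equation}\label{eq:taut}
\alpha_*(\theta^k)=\sum_{a_1,\ldots,a_k}\alpha(X_{a_1},\ldots,X_{a_k})\,\xi_{a_1}\cdots\xi_{a_k}=k!\,\alpha\in H^k(K).
\end{equation}
Applying this to $\omega$, which is an equivariant map of coefficients, we find
$$s!\,d_2\omega=\omega_*d_2(\theta^s)=\sum_{i=1}^s(-1)^{i-1}\omega_*(\theta^{i-1}\,\varepsilon\,\theta^{s-i})=s\,\omega_*(\varepsilon\,\theta^{s-1}).$$
The last step holds because $\varepsilon$ has even degree, so moving it to the front only permutes the factors of $\fg^{\otimes s}$ by an $i$-cycle, under which $\omega$ changes by $(-1)^{i-1}$. By \eqref{eq:taut} for the forms $\omega^\flat(X)$, we have $\omega_*(\varepsilon\,\theta^{s-1})=(s-1)!\,\omega^\flat_*(\varepsilon)$. Dividing by $s!$ gives
\[d_2\omega=\omega^\flat_*(\varepsilon)=d_2(\omega^\flat_*\theta)=d_2\omega^\flat.\qedhere\]
\end{proof}

\subsection{Injectivity}
Suppose that $d_2\omega=0$. Then $d_2\omega^\flat=0$, so by the five-term exact sequence $\omega^\flat\in H^1(K;\Lambda_N^{s-1})$ extends to a class in $H^1(G;\Lambda^{s-1}_N)$. Pull this class back to $\Gamma_N$, and let $n:=2p$. As $N>n+s-1$, Theorem \ref{thm:B} shows that it vanishes in $H^1(\Gamma_n;\Lambda_n^{s-1})$, and hence also in
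$$H^1(\Gamma_n(p);\Lambda_n^{s-1})=\Hom(\Gamma_n(p),\Lambda_n^{s-1}).$$
Its image there is the homomorphism sending $1+pX$ to the restriction of the form $\omega(X,-,\ldots,-)$ to $sl_n(\bF_p)$. Since $\Gamma_n(p)\to sl_n(\bF_p)$ is onto, it follows that $\omega$ restricts to zero on $sl_n(\bF_p)$.

Finally, $\fg$ is spanned by the off-diagonal matrix units $e_{ij}$ and the differences $e_{ii}-e_{jj}$. Any $s$ of these involve at most $2s\leq n$ indices, so a signed permutation matrix of determinant 1 conjugates them simultaneously into $sl_n(\bF_p)$. As $\omega$ is invariant, $\omega=0$.\qed

\begin{remark}[Stable range]\label{rem:range}
The auxiliary rank $N$ may be as large as we like, so the only condition on $n$ in Theorem \ref{thm:A} is $n\geq n_0$. Iwasa's theorem \cite[Theorem 1.3]{Iwasa}, applied to the Tor-unital pro-ring $\{p^r\bZ\}_r$, says that
$$\{H_t(\Gamma_n(p^r);\bZ)\}_r\lra\{H_t(\Gamma_{n+1}(p^r);\bZ)\}_r$$
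is a pro-isomorphism for $n\geq 2t+1$. By universal coefficients, $\wH^t_{n+1}\to\wH^t_n$ is an isomorphism in the same range. We need this for $t\leq p-2$, so we may take $n_0=2p-3$.
\end{remark}

\end{document}
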